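\documentclass[10pt]{article}
\usepackage[hscale=0.8,vscale=0.8]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}

\newcommand{\ttlpar}[1]{\smallskip\noindent\textbf{#1}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Access}{Access}
\DeclareMathOperator{\Rank}{Rank}
\DeclareMathOperator{\Select}{Select}
\DeclareMathOperator{\RankPrefix}{RankPrefix}
\DeclareMathOperator{\SelectPrefix}{SelectPrefix}
\DeclareMathOperator{\Insert}{Insert}
\DeclareMathOperator{\Delete}{Delete}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Sum}{Sum}
\DeclareMathOperator{\Search}{Search}
\newcommand{\Sset}{S_{\mathrm{set}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
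\newcommand{\emp}{\langle\rangle}
\newcommand{\llog}{\log\log}

\begin{document}

\title{The Layered Wavelet Trie: Optimal-Time Prefix Queries\\
on a Dynamic Compressed Sequence of Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Wavelet Trie of Grossi and Ottaviano keeps a changing sequence of $n$ strings in compressed space, and counts and locates the strings that start with a given prefix. An operation on a string $s$ costs $O(|s|+h_s\log n)$ time, where $h_s\le |s|$ is the depth of $s$ in the Patricia trie of the distinct strings. Later work removed the factor $h_s$ for exact matches, but not for prefixes.

We remove it for prefixes. The \emph{Layered Wavelet Trie} answers all queries in $O(|s|+\log n/\llog n)$ worst-case time and performs updates in $O((|s|+\log n)\log^\eps n)$ amortized time, for any fixed $\eps>0$. It also lowers the entropy term of the space from $O(nH_0)$ to $(1+\eps)nH_0$.

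The query time is optimal. We prove a cell-probe trade-off showing that this query time forces a factor $\log^{\Omega(1)}n$ in the update time. The same trade-off gives an $\Omega(\log n)$ bound per operation for prefix queries, which separates them from exact ones.
\end{abstract}

\section{Introduction}

A log of URLs, a column of file paths and a list of hierarchical identifiers are all sequences of strings in which both the order and the prefixes matter. A typical query asks how often a domain occurs in a period of time, or where its hundredth occurrence is. Grossi and Ottaviano~\cite{GO} showed how to answer such queries in compressed space while the sequence changes. We study how fast this can be done.

\ttlpar{Indexed sequences of strings.}
Let $S$ be a sequence of at most $n$ binary strings, and let $\Sset$ be the set of its distinct strings. As in~\cite{GO}, $\Sset$ is prefix-free, which a terminator ensures. The operations are the following.
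\begin{itemize}
\item $\Access(i)$ returns the $i$-th string.
\item $\RankPrefix(p,i)$ returns how many of the first $i$ strings start with $p$.
\item $\SelectPrefix(p,r)$ returns the position of the $r$-th string that starts with $p$.
\item $\Rank(s,i)$ and $\Select(s,r)$ do the same for the strings equal to $s$.
\item $\Insert(s,i)$ places $s$, possibly a new string, after the first $i$ strings. $\Delete(i)$ removes the $i$-th string.
\end{itemize}
In time bounds, $s$ is the string or prefix that the operation receives, returns or removes.

\ttlpar{Motivation.}
The dynamic Wavelet Trie \cite[Theorem~4.4]{GO} performs one dynamic bitvector operation at each of the $h_s$ internal trie nodes above $s$. This gives $O(|s|+h_s\log n)$ time, which can be $\Theta(|s|\log n)$. Faster bitvectors save at most a factor $\llog n$~\cite{FS}. Navarro and Nekrich~\cite{NN} avoid the product for exact queries by never computing a rank at an intermediate node. A prefix query asks for exactly such a rank. Any of the $h_s$ nodes may be queried next, so an update appears to need a partial-sums update in each of them.

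\ttlpar{Layered Wavelet Trie.}
We let the nodes share this work. The trie is covered by nested cells of geometrically decreasing height. A cell that holds much information is cut into blocks of consecutive positions, and each block is stored recursively. The counts across blocks are kept in tables that serve all the nodes of the cell at once. Inside a table, an update is broken into shorter and shorter records, which travel through buffers packed in machine words. Table~\ref{tab:bounds} lists the resulting bounds.

\begin{table}[ht]
\centering\small
\begin{tabular}{lccc}
\toprule
 & \textbf{Prefixes} & \textbf{Query} & \textbf{Insert, Delete}\\
\midrule
Wavelet Trie \cite{GO} & yes & $O(|s|+h_s\log n)$ & $O(|s|+h_s\log n)$\\
Navarro--Nekrich \cite{NN} & no & $O(|s|+\log n/\llog n)$ & $O(|s|+\log n/\llog n)$\\
\midrule
Theorem~\ref{thm:main}(a) & yes & $O(|s|+\log n/\llog n)$ & $O((|s|+\log n)\log^\eps n)$\\
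Theorem~\ref{thm:main}(b) & yes & $O(|s|+\log n\llog n)$ & $O(|s|(\llog n)^2+\log n\llog n)$\\
Theorem~\ref{thm:main}(c) & yes & $O(|s|+\log n)$ & as in (a), and also $O(|s|+h_s\log n)$\\
\bottomrule
\end{tabular}
\caption{Time bounds. Update times are amortized except in the first row. Both in~\cite{GO} and here, removing the last occurrence of a string adds $O(\hat\ell)$ time, where $\hat\ell$ is the maximum length in $\Sset$.}
\label{tab:bounds}
\end{table}

\ttlpar{Results.}
All three variants are deterministic and occupy
\[
(1+\eps)|S|H_0(S)+|L|+O(|\Sset|\log n+n^\eps)
\]
bits, where $|L|$ is the total length of the trie labels. The bound in~\cite{GO} is $O(|S|H_0(S)+|\Sset|\log n)+|L|$. Variant~(a) has the fastest queries, variant~(b) balances queries and updates, and variant~(c) stays within the time bounds of the Wavelet Trie even on shallow tries. We give up three things relative to~\cite{GO}. Updates are amortized, the bound $n$ is fixed in advance (a polynomial overestimate is harmless), and we use $O(n^\eps)$ bits of lookup tables and scratch space.

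We also prove that, on $\ell$-bit strings with $\ell\le\frac14\log n$, query time $t_q$ and update time $t_u\ge t_q$ must satisfy
\[
t_q=\Omega\!\left(\frac{\log n}{\log(2+t_u/\ell)}\right),
\]
whatever the space (Theorem~\ref{thm:lower}). Thus the query time of~(a) is optimal for polylogarithmic update time, when strings are read bit by bit as in~\cite{GO}. Moreover, its factor $\log^\eps n$ cannot be replaced by $\log^{o(1)}n$. A bound $O(|s|+t)$ for all operations requires $t=\Omega(\log n)$, so the result of~\cite{NN} cannot be extended to prefixes. Variant~(b) is within a factor $(\llog n)^2$ of this limit.

\ttlpar{Related work.}
For a fixed alphabet of $\ell$-bit strings, the multiary wavelet trees of He and Munro~\cite{HM10} and of Navarro and Sadakane~\cite{NS} take $O((1+\ell/\llog n)\log n/\llog n)$ time. They compute ranks at every level, so they can be adapted to prefixes. $\RankPrefix$ is also a special case of planar range counting, which takes $O((\log n/\llog n)^2)$ time in $O(n)$ words~\cite{HM14}. To our knowledge, this was the best bound for prefix queries and updates on strings of $\Theta(\log n)$ bits. Variant~(a) lowers it to $O(\log n/\llog n)$ and $O(\log^{1+\eps}n)$, respectively. General range counting cannot give this, since it needs $\tilde\Omega(\log^{3/2}n)$ time~\cite{LWY}.

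Munro and Nekrich~\cite{MuN} made the exact-match bounds of~\cite{NN} worst-case. Recent work reduces the redundancy of dynamic rank/select dictionaries~\cite{KLZ,Dom} and of entropy-coded arrays~\cite{BHKLZ}, without addressing prefix queries on sequences. Kempa and Kociumaka~\cite{KK} study static prefix queries and prove that prefix select is equivalent to suffix array access.

Our tables build on buffer trees~\cite{Arge}. Buffers packed in words were used for one-dimensional ranking by Chan and P\u{a}tra\c{s}cu~\cite{CP} and for range reporting by Chan and Tsakalidis~\cite{CT}. Recursion on shorter keys, so that more of them fit in a buffer, appears in the dictionary of Iacono and P\u{a}tra\c{s}cu~\cite{IP}. Halving the height of a trie goes back to van Emde Boas~\cite{vEB}. The lower bound refines the chronogram~\cite{FS} in the manner of P\u{a}tra\c{s}cu and Tarni\c{t}\u{a}~\cite{PT}, using the time tree and bit-reversal order of P\u{a}tra\c{s}cu and Demaine~\cite{PD}. Our addition there is that mostly correct prefix counts reveal $\Omega(\ell)$ bits per update.

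\section{Preliminaries}

\ttlpar{Model.}
We use a word RAM with words of $w=\Theta(\log n)$ bits, where $w\ge\lambda=\lceil\log n\rceil$. Logarithms are binary and $n$ is large. As in~\cite{GO}, memory comes from an allocator, and space is the total size of the live records. We fix $\eps\in(0,1)$ and a small constant $\kappa>0$ that depends on it. Any simple function of $O(\kappa\lambda)$ bits is evaluated by a \emph{lookup} in a precomputed array. These arrays take $O(n^\eps)$ bits and construction time. We write $u\preceq v$ if $u$ is a prefix of $v$, and $\emp$ for the empty string.

\ttlpar{Wavelet Tries.}
Let $X$ be a sequence of strings from a prefix-free set. We identify each node of its Patricia trie with a string. The leaves are the distinct strings of $X$. The internal nodes are the strings $v$ such that both $v0$ and $v1$ are prefixes of leaves. The bitvector $\beta_v$ lists the bit that follows $v$ in each element of $X$ starting with $v$. The trie with these bitvectors is the Wavelet Trie of $X$.

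The trie alone can be kept in $|L|+O(w)\cdot(\text{number of leaves})$ bits. Adding a string $s$ takes $O(|s|)$ time and removing one takes $O(\hat\ell)$ time \cite[Lemma~4.1]{GO}. For an update, $h_s$ is measured while $s$ is in the trie. We think of stored strings as padded with infinitely many zeros, which creates no internal nodes.

\ttlpar{Entropy.}
If the symbol $y$ occurs $n_y$ times in $X$, let $\HH(X)=|X|H_0(X)=\sum_y n_y\log(|X|/n_y)$. A \emph{run} is a maximal stretch of equal symbols.

\begin{lemma}\label{lem:entropy}
(i) $\HH(X)+\HH(X')\le\HH(XX')$.
(ii) $\HH(X)=\sum_v\HH(\beta_v)$.
(iii) If $X$ has $r$ runs, then $\HH(X)\ge\lfloor r/2\rfloor$.
\end{lemma}
\begin{proof}
Part (i) is concavity of entropy, and (ii) is the chain rule~\cite{GGV}. For (iii), fix a most frequent symbol. Of any two consecutive runs, one consists of another symbol $y$, and $\log(|X|/n_y)\ge1$.
\end{proof}

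\ttlpar{Partial sums and bitvectors.}
We use the following result of Bille et al.

\begin{lemma}[{\cite[Theorem~2]{Bille}}]\label{lem:psum}
A list of $m$ non-negative word-size integers can be kept in $O(m)$ words so that each of the following takes $O(1+\log m/\log w)$ time: computing a prefix sum, finding the first prefix sum that reaches a given value, changing an entry by $\pm1$, inserting or deleting a zero, merging two adjacent entries into their sum, and dividing an entry into two.
\end{lemma}

The entries can be linked to satellite data, and any list can be built by repeatedly dividing a single entry. The next lemma combines this with standard encodings. It is proved in Appendix~\ref{app:bv}.

\begin{lemma}\label{lem:bv}
A bitvector $\beta$ that always has at most $n$ bits and $\lambda^{O(1)}$ runs can be kept in $(1+\eps)\HH(\beta)+O(\lambda)$ bits, with $\Access$, $\Rank$, $\Select$, $\Insert$ and $\Delete$ in $O(1)$ time. It can be built from its list of runs, and converted back, in $O(1)$ time per run.
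\end{lemma}

\section{The Layered Wavelet Trie}\label{sec:lwt}

By Lemma~\ref{lem:bv}, a Wavelet Trie is fast as long as its bitvectors have few runs. Informally, the Layered Wavelet Trie cuts the sequence into blocks wherever this fails, and it uses the same cuts for a whole group of nodes.

\ttlpar{Cells.}
The \emph{widths} are the powers of two between $\log\lambda$ and $\kappa\lambda$. Let $a_0$ be the smallest and $A$ the largest. There are $O(\llog n)$ widths, and their sum is $O(\log n)$.

For a width $a$ and a string $u$ whose length is a multiple of $a$, the \emph{cell} $(u,a)$ is the set of strings $v\succeq u$ with $|v|<|u|+a$. Any two cells are nested or disjoint. The \emph{projection} of a sequence $X$ on the cell lists the $a$ bits that follow $u$ in each element starting with $u$. We call such $a$-bit strings \emph{symbols}.

A cell is \emph{active} if it contains an internal node of the trie, or equivalently if its projection has two different symbols. The internal nodes of an active cell form a connected subtree. The elements of $X$ below its \emph{top} node are exactly those that start with $u$. The bitvectors of the nodes in the cell are those of the Wavelet Trie of the projection. Neither such a bitvector nor the projection on a subcell has more runs than the projection on the cell.

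\ttlpar{Counting tables.}
A \emph{table} of width $a$ stores a matrix of non-negative integers $M[x,y]$ with total at most $n$. It is indexed by a \emph{column} $x\in[0,2^a)$ and a symbol $y\in\{0,1\}^a$. For $|p|\le a$ let $M[x,p]=\sum_{y\succeq p}M[x,y]$. The operations are:
\begin{itemize}
\item $\Add(x,y,\pm1)$ changes one entry;
\item $\Sum(p,x)$ returns $\sum_{x'<x}M[x',p]$;
\item $\Search(p,r)$ returns the $x$ with $\Sum(p,x)<r\le\Sum(p,x+1)$, given that it exists.
\end{itemize}
A query is \emph{whole} if $|p|\in\{0,a\}$ and \emph{partial} otherwise. Every table keeps $M$ explicitly, together with one instance of Lemma~\ref{lem:psum} for each whole $p$. Hence whole queries take $O(a/\llog n)$ time. We write $Q_a$ for the time of a partial query and $U_a\ge a$ for the amortized time of $\Add$.

The tables of Sections~\ref{sec:buffered} and~\ref{sec:adaptive} take $2^{O(a)}$ words and construction time. Throughout the paper, the constant in an exponent $O(a)$ is absolute. We set $T_a=2^{ca}$, with the integer $c$ so large that every quantity written $2^{O(a)}$ is $O(T_a/4^a)$. We then take $\kappa$ so small that $T_A=O(n^{\eps/2})$.

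\begin{definition}\label{def:layer}
A \emph{layer} of width $W$ represents a sequence $X$. Either $W=\infty$ and $X=S$, or $W$ is a width and $X$ consists of $W$-bit symbols. The layer stores the Patricia trie of $X$. Each node records its length, the number of elements below it and, if $W<\infty$, its string. Only cells of width less than $W$ are considered in the layer. Some pairwise disjoint active cells are \emph{cut}. The active cells not contained in a cut cell are \emph{open}.
\begin{enumerate}[(i)]
\item An internal node $v$ in no cut cell stores $\beta_v$ by Lemma~\ref{lem:bv}. Every other internal node points to its cut cell.
\item The projection on a cut cell $(u,a)$ is divided into consecutive \emph{blocks}, each stored as a layer of width $a$. The blocks are the leaves of a B-tree, the \emph{directory}, whose degrees lie between $2^{a-1}$ and $2^a$ (the root may have fewer children). Each internal node of the directory has a table in which $M[x,y]$ counts the occurrences of $y$ under child $x$. For each symbol $y$ the cell also stores an \emph{exit}, a pointer to the highest trie node that starts with $uy$, if there is one.
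\item Each open cell and each block has an \emph{age}, which counts the updates to its projection or sequence since the age was set to $0$. For width $a$, the age is at most $T_a/8$. At age $0$, an open cell has fewer than $T_a$ runs, and a block has at least $T_a$ and fewer than $2T_a$.
\end{enumerate}
The \emph{Layered Wavelet Trie} of $S$ is a layer of width $\infty$, called the top layer.
\end{definition}

The age of an open cell takes $ca$ bits and is stored in its top node. All the ages at one node therefore fit in $O(1)$ words. An update changes the number of runs by at most two. So an open cell always has at most $2T_a$ runs, and a block has between $\frac34T_a$ and $\frac94T_a$.

\begin{lemma}\label{lem:shape}
Every stored bitvector has $\lambda^{O(1)}$ runs, and every directory has height $O(1)$.
\end{lemma}
\begin{proof}
A node that stores a bitvector lies in an open cell of width $a_0$ or in a block of width $a_0$. Its bitvector thus has $O(T_{a_0})=O(\lambda^{2c})$ runs. A cut cell of width $a<A$ lies in an open cell or a block of width $2a$. It therefore has $O(2^{2ca})$ runs, and no more blocks than runs. A cut cell of width $A$ has at most $n\le2^{2A/\kappa}$ blocks. In both cases degree $2^{a-1}$ gives constant height.
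\end{proof}

\ttlpar{Queries.}
For a query on $p$, we first pack $p$ into words and look it up in the top trie, in $O(|p|)$ time. This detects absent strings and out-of-range indices, and it reduces $\Rank$ and $\Select$ to their prefix versions. We may then assume that $p$ is a prefix of a stored string. Since $\Sset$ is prefix-free, padding creates no further matches. From now on $p$ can be compared with a visited node in constant time: by length in the top layer, and by word operations in the others.

To compute $\RankPrefix(p,i)$ in a layer, start at the root. At a node $v$, return $i$ if $p\preceq v$, and return $0$ if neither string is a prefix of the other. Otherwise take one of two \emph{steps}.
\begin{enumerate}[(1)]
\item If $v$ stores a bitvector, let $d$ be the bit of $p$ after $v$. Replace $i$ by the number of $d$'s among the first $i$ bits of $\beta_v$, and move to child $d$.
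\item Otherwise $v$ is the top of a cut cell $(u,a)$. Let $q$ be the $a$ bits of $p$ after $u$, or fewer if $p$ ends. Descend the directory. At each node let $x=\Search(\emp,i)$ (or $x=0$ if $i=0$), subtract $\Sum(\emp,x)$ from $i$, and add $\Sum(q,x)$ to a running total. In the block reached, compute $\RankPrefix(q,i)$ recursively and add it to the total. The total is the new $i$. If $p=uq$, return it. Otherwise move to the exit of $q$, and return $0$ if there is none.
\end{enumerate}
On arrival at any node, $i$ counts how many elements of the queried range lie below that node. This proves correctness.

$\Access(i)$ takes the same steps and returns both the string and its rank at position $i$. In step~(1) it reads $d$ from the bitvector. In step~(2) it first descends to the block. The recursive call returns a symbol $q$ and its rank in the block, and the terms $\Sum(q,x)$ are added afterwards. The output is spelled from the top trie in $O(|s|)$ time.

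$\SelectPrefix(p,r)$ first lists the steps for $p$ in the layer, following only children and exits. It then undoes them in reverse order. Step~(1) is undone by a bitvector $\Select$. For step~(2), descend the directory with $x=\Search(q,r)$, subtracting $\Sum(q,x)$ from $r$ and accumulating $\Sum(\emp,x)$. Then add the result of $\SelectPrefix(q,r)$ in the block.

To bound the time, say that an operation on $s$ \emph{meets} an open or cut cell if it takes a step at a node of that cell. Prepending the strings $u$ of the enclosing cut cells turns an internal node of any layer into an internal node of the top trie. In this way a met cell of width $a$ corresponds to an aligned \emph{window} of $a$ bit positions of $s$. The window contains the branching position of at least one of the $h_s$ nodes above $s$.

\begin{lemma}\label{lem:windows}
Over all layers, the cells of width $a$ met by an operation have distinct windows, so there are at most $\min(h_s,\lceil|s|/a\rceil)$ of them. At most $h_s$ bitvectors are visited.
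\end{lemma}
\begin{proof}
Within one layer the windows are distinct. The operation enters one block for each cut cell that it meets. The cells of that block are narrower than the cut cell and lie within its window. Within that window, the enclosing layer has no narrower open or cut cell on the path, and no stored bitvector. The claims follow by induction on the layers.
\end{proof}

By Lemmas~\ref{lem:shape} and~\ref{lem:windows}, the bitvectors and the whole queries cost
\[
O(|s|)+\sum_a\lceil|s|/a\rceil\cdot O(a/\llog n)=O(|s|+\log n/\llog n).
\]
Partial queries arise only in a window where $p$ ends, so in at most one cell per width. We obtain the following.

\begin{lemma}\label{lem:query}
Every query takes $O(|s|+\log n/\llog n+\sum_aQ_a)$ time.
\end{lemma}

\ttlpar{Space.}
Each block has enough runs, and hence enough entropy, to pay for its share of the directory.

\begin{lemma}\label{lem:space}
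The Layered Wavelet Trie occupies $(1+\eps)\HH(S)+|L|+O((|\Sset|+1)\log n)$ bits, apart from lookup arrays.
\end{lemma}
\begin{proof}
Consider a layer with sequence $X$. By Lemma~\ref{lem:entropy}(ii), $\HH(X)$ is the sum of $\HH$ over its stored bitvectors and the projections on its cut cells. By part~(i), each projection accounts for the sum over its blocks. By induction, the stored bitvectors of all layers have total $\HH$ at most $\HH(S)$. The same holds for all blocks of a fixed width $a$, since none of them is nested in another. By part~(iii) there are $O(\HH(S)/T_a)$ such blocks.

Charge to each block its trie and ages, the additive $O(\lambda)$ bits of its bitvectors, $O(1)$ directory nodes and at most one array of exits. This is $2^{O(a)}=O(T_a/4^a)$ words. The total over all blocks is
\[
\sum_aO(\HH(S)\lambda/4^a)=O(\HH(S)/\lambda)
\]
bits, because $2^{a_0}\ge\lambda$. The trie, ages and additive terms of the top layer take $|L|$ bits plus $O(\lambda)$ bits per node. Applying Lemma~\ref{lem:bv} with $\eps/2$ completes the proof.
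\end{proof}

\section{Dynamic Layered Wavelet Tries}

We now show how to maintain Definition~\ref{def:layer} under updates. We then state the main theorem and construct the tables that it needs.

\ttlpar{Updating a layer.}
Consider $\Insert(s,i)$ in a layer. If $s$ is new to the layer, we add it to the trie. Unless the trie was empty, this creates a leaf and an internal node $v$ above some existing node $v'$.

If $v$ falls in a cut cell, then by connectivity so does its parent or $v'$, and $v$ copies that node's pointer. Otherwise $v$ receives a constant bitvector whose length is the count at $v'$, as in~\cite{GO}. This is a single run, so it takes constant time. Cells that have just become open get age $0$, which is valid because their projections are still constant. The ages of open cells whose top is now $v$ move to $v$. In a cut cell, only the exit of the symbol of $s$ can change.

We then take the steps of $\RankPrefix$ down to the leaf of $s$. In step~(1) we also insert the bit. In step~(2) we call $\Add(x,q,+1)$ at each directory node and insert $q$ recursively in the block, which returns the rank that the step needs. Finally we increment the counts along the trie path, and the ages of the open cells met and of the blocks entered.

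$\Delete(i)$ finds $s$ by $\Access$ and is otherwise symmetric. When the count of a leaf drops to zero, we remove the leaf and its parent. The ages held by the parent pass to the sibling of the leaf, except for those of cells that become inactive. A cut cell never becomes inactive, because its blocks have more than one run.

\ttlpar{Refreshing.}
After an update we \emph{refresh} each open cell and each block whose age has reached $T_a/8$, narrowest first. A refresh rebuilds a representation without changing the sequence represented.

\begin{lemma}\label{lem:refresh}
An open cell or a block of width $a$ can be refreshed in $O(aT_a)$ time and words of scratch space, so that everything rebuilt satisfies Definition~\ref{def:layer} with age $0$.
\end{lemma}
\begin{proof}
We first describe how to \emph{encode} a cell of width $a'$, given its projection as a list of runs. If the projection is constant, there is nothing to store. If it has fewer than $T_{a'}$ runs, the cell is open and we \emph{halve} the list. Otherwise the cell is cut. We divide the list at run boundaries into blocks of at least $T_{a'}$ and fewer than $2T_{a'}$ runs. We build their tries, the directory and the exits, and we halve the list of each block.

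To halve a list of width $a'>a_0$, form the list of the first halves of its symbols. For each distinct first half, also form the list of the corresponding second halves. With a scratch array indexed by first halves, this takes linear time. The new lists are the projections on the subcells of width $a'/2$, which we encode recursively. For $a'=a_0$ we instead split the list node by node down the trie and build the bitvectors from their runs.

\emph{Decoding} recovers the list of runs by reversing this process. Lists of blocks are concatenated. A halving is undone by scanning the list of first halves, each run of which says how many symbols to take from which list of second halves. Constant lists are read from the trie. Each of these steps is linear in its input and output.

Suppose that we encode or decode $r=O(T_a)$ runs at width $a$. Halving at most doubles the total number of runs. Division into blocks of width $a'$ adds at most one run per block, a factor $1+O(1/T_{a'})$. The product of these factors over all widths is $O(1)$. Hence the lists of width $a'$ have $O(ra/a')$ runs in total. Each run at width $a_0$ passes through at most $a_0$ nodes, so all the lists together cost $O(ra)$ time. The remaining work concerns tries, ages, exits and tables. It is $2^{O(a)}$ for the item being refreshed, plus $2^{O(a')}=O(T_{a'})$ for each block of width $a'$, which the runs of that block pay for. The total is $O(aT_a)$.

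To refresh an open cell, or the only block of a cut cell, we decode the cell and encode it again. To refresh any other block, we decode it together with a neighbour. Their concatenation has between $\frac32T_a-1\ge T_a$ and $\frac92T_a$ runs, and we encode it as at most four new blocks. Replacing two leaves of the directory by these blocks affects $O(1)$ nodes, ancestors included, by Lemma~\ref{lem:shape}. Their tables are rebuilt bottom-up in $2^{O(a)}$ time.
\end{proof}

A refresh at width $a$ follows $T_a/8$ increments of one age, so it costs $O(a)$ per increment. A met cell of width $a$ also costs at most $O(1)$ table updates, $O(1)$ whole queries and $O(a)$ work in the trie of one block. The top trie and the bitvectors cost $O(|s|)$. This proves the following.

\begin{lemma}\label{lem:update}
An update takes $O(|s|)$ time, plus $O(U_a)$ amortized time for each cell of width $a$ that it meets, plus $O(\hat\ell)$ if it removes a string from $\Sset$.
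\end{lemma}

\ttlpar{Main results.}
Different choices of tables give the three variants.

\begin{theorem}\label{thm:main}
Fix $\eps>0$. After $O(n^\eps)$ preprocessing time, a sequence $S$ of at most $n$ binary strings, with $\Sset$ prefix-free, can be maintained deterministically in
\[
(1+\eps)|S|H_0(S)+|L|+O(|\Sset|\log n+n^\eps)
\]
bits with any one of the following guarantees. The query bounds are worst-case and cover $\Access$, $\Rank$, $\Select$, $\RankPrefix$ and $\SelectPrefix$. The update bounds are amortized and cover $\Insert$ and $\Delete$.
\begin{enumerate}[(a)]
\item Queries take $O(|s|+\log n/\llog n)$ time and updates take $O((|s|+\log n)\log^\eps n)$ time.
\item Queries take $O(|s|+\log n\llog n)$ time and updates take $O(|s|(\llog n)^2+\log n\llog n)$ time.
\item Queries take $O(|s|+\log n)$ time. Updates satisfy both the amortized bound of~(a) and the amortized bound $O(|s|+h_s\log n)$.
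\end{enumerate}
Removing the last occurrence of a string takes $O(\hat\ell)$ additional time.
\end{theorem}
\begin{proof}
The space follows from Lemmas~\ref{lem:space} and~\ref{lem:refresh}. If $U_a=O(a\phi)$ for all $a$, then by Lemmas~\ref{lem:windows} and~\ref{lem:update} an update costs
\[
O\Big(|s|+\sum_a\lceil|s|/a\rceil\,a\phi\Big)=O\big((|s|\llog n+\log n)\,\phi\big).
\]
The query times come from Lemma~\ref{lem:query}.

For (a), use Theorem~\ref{thm:table} below with $b=\Theta(\llog n)$, small enough that $\phi=\lambda^{\eps/2}$ is admissible. Then $\sum_aQ_a=O(\log n/\llog n+(\llog n)^2)$. For (b), use it with $b=1$. Then $\phi=\llog n$ and $\sum_aQ_a=O(\log n\llog n)$.

For (c), use Theorem~\ref{thm:adaptive}, which gives $\phi=\lambda^{\eps/2}$ and $\sum_aQ_a=O(\log n)$. Suppose that the window of a met cell contains the branching positions of $h'\ge1$ of the nodes above $s$. The parameter $h$ of that theorem is at most $h'$, so its second bound charges the cell $O(ah')$. For a fixed width the windows are disjoint, so these charges sum to $O(ah_s)$. Over all widths they sum to $O(h_s\log n)$.
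\end{proof}

\subsection{Buffered counting tables}\label{sec:buffered}

One partial-sums structure per prefix would make $\Add$ cost $\Theta(a^2/\llog n)$. We keep about $a^2$ elementary moves per update, but perform many of them with each word operation.

\begin{theorem}\label{thm:table}
Let $b$ be a power of two with $B=2^b\le\lambda^{1/6}$. For each width $a$ there is a table with $2^{O(a)}$ words and construction time, and with
\[
Q_a=O\big((1+a/b^2)\llog n\big),\qquad U_a=O\big(aB^{O(1)}\llog n\big).
\]
\end{theorem}

We first treat $\Add$ and $\Sum$, and then add $\Search$.

\begin{lemma}[Sums]\label{lem:counter}
With $2^{O(a)}$ words and construction time, $\Sum$ can be supported in $O(ab^{-2}\llog n)$ time and $\Add$ in $O(1+B^{O(1)}(a^2/\lambda)\llog n)$ amortized time.
\end{lemma}
\begin{proof}
We define a \emph{$k$-counter} for each power of two $k$ with $b\le k\le a$. It receives \emph{records} $(x,y,\pm1)$ with $x,y\in\{0,1\}^k$, where $x$ is read as an integer, most significant bit first. For $1\le|p|\le k$, a record $(\tilde x,\tilde y,\pm1)$ \emph{contributes} to $\Sum(p,x)$ if $\tilde x<x$ and $p\preceq\tilde y$. The counter must return the total sign of the contributing records. The table uses one $a$-counter.

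\emph{Structure.}
A counter is a fixed tree of nodes whose root is called the \emph{entry}. Each node of a $k$-counter has a first-in first-out buffer, packed in $O(\kappa\lambda)$ bits. Whenever the buffer holds at least $m_k=\lfloor\kappa\lambda/k\rfloor$ records, the oldest $m_k$ leave it and go to its successors. We call this a \emph{flush}. A node never receives more than $m_k$ records at once, so it always holds fewer than $2m_k$.

A $b$-counter consists of its entry alone. The records that leave it are \emph{settled}, meaning that they are added to a $B\times B$ matrix. After each flush we recompute all the sums $G(p,x)$ of the settled records. For each $p$ we also rebuild a fusion node~\cite{FW} on the values $G(p,\cdot)$, which gives constant-time predecessor search. This takes $B^{O(1)}$ time, with one lookup per matrix entry.

For $k>b$, let $k'=\max(b,k/B)$ and $K=k/k'\le B$. Write $x=x_0\cdots x_{K-1}$ and $y=y_0\cdots y_{K-1}$ in digits of $k'$ bits. The entry sends a copy of each record to the roots of $K$ \emph{routers} $R_0,\dots,R_{K-1}$. Router $R_j$ is a complete $B$-ary tree in which a record follows the key
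\[
y_0\cdots y_{j-1}\,x_0\cdots x_{K-2},
\]
consuming $b$ bits per edge. For $0\le i<K$, a node reached by a key prefix of the form $y_0\cdots y_{j-1}x_0\cdots x_{i-1}$ is a \emph{port} and owns a $k'$-counter. A record that leaves this port also sends the shorter record $(x_i,y_j,\pm1)$ to the entry of that counter. Every node has at most $B+1$ successors, so a flush takes $O(B)$ lookups.

\emph{Size.}
Let $Z(k)$ count the nodes of a $k$-counter, including nested counters. Keys have at most $2(k-k')$ bits and $K\le2^{k-k'}$. Therefore
\[
1+Z(k)\le2+2K\,2^{2(k-k')}(1+Z(k'))\le2^{5(k-k')}(1+Z(k')).
\]
Thus $Z(a)=2^{O(a)}$, and each node takes $B^{O(1)}=2^{O(a)}$ words. Each entry of a settled matrix collects the updates in a fixed rectangle of $M$. To build the table, we leave all buffers empty and set each such entry to the sum of its rectangle.

\emph{Updates.}
Divide the cost of a flush among its records, so that each pays $B^{O(1)}k/\lambda$. A record entering a $k$-counter visits $O(Bk)$ of that counter's own nodes, counting all its copies. It therefore pays $B^{O(1)}k^2/\lambda$ there. If $k>b$, it also produces $K^2$ records for $k'$-counters. So one $\Add$ produces $(a/k)^2$ records for $k$-counters, and together they pay $B^{O(1)}a^2/\lambda$. The recursion uses $\delta\le2+\log_Ba=O((\llog n)/b)$ values of $k$, which gives the update bound.

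\emph{Queries.}
A $b$-counter returns $G(p,x)$ plus the contribution of its buffer. For $k>b$, write $p=y_0\cdots y_{j-1}p'$ with $1\le|p'|\le k'$. Follow the path from the entry into $R_j$ along $y_0\cdots y_{j-1}x_0\cdots x_{K-2}$. Let $z_0,\dots,z_{K-1}$ be the ports on this path.

Give a contributing record \emph{type} $i$ if $i$ is the first digit in which $\tilde x$ differs from $x$. A record contributes with type $i$ exactly when its route in $R_j$ contains $z_i$, $\tilde x_i<x_i$, and $p'\preceq\tilde y_j$. Hence $\Sum(p',x_i)$ in the counter of $z_i$ accounts for precisely those records of type $i$ that have left $z_i$. Every other record of type $i$ waits in exactly one buffer on the path, at or above $z_i$.

We therefore add up the $K$ recursive answers. At each node $z$ of the path, we also add the signs of the waiting records whose type $i$ has $z_i$ at or below $z$. This is one lookup on the buffer, $p$, $x$ and $O(\log\lambda)$ bits of parameters. The number of nodes visited satisfies $V(b)=1$ and $V(k)=O(k/b)+KV(k')$. So $V(a)=O(\delta a/b)$, as claimed.
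\end{proof}

Binary search over $\Sum$ would be too slow for $\Search$. Instead we search on the settled records alone, and then correct the small error.

\begin{proof}[Proof of Theorem~\ref{thm:table}]
Fix $p$ and $r$. Let $\sigma(x)$ be the value that $\Sum(p,x)$ would return if all buffers were ignored. A query inspects $O(\lambda^2)$ buffers with at most $\lambda$ records each. Hence, for a suitable integer $\Delta=\Theta(\lambda^3)$,
\begin{equation}\label{eq:err}
|\sigma(x)-\Sum(p,x)|\le\Delta\qquad\text{for every column }x.
\end{equation}
Write $x=\xi_1\cdots\xi_{a/b}$ in digits of $b$ bits. Unrolling the recursion gives $\sigma(x)=\sum_iG_i(\xi_i)$, where $G_i$ is one of the arrays $G(p'',\cdot)$ of the $i$-th $b$-counter visited. This array is determined by $p$ and $\xi_1,\dots,\xi_{i-1}$, and $G_i(0)=0$.

Records reach a $b$-counter along a single path and in their original order. Its settled matrix therefore consists of rectangle sums of some earlier state of $M$. In particular, $G_i$ is non-decreasing and at most $n$.

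We run the recursion of $\Sum$ while choosing the digits from left to right. Using the fusion node, we let $\xi_i$ be the largest digit with $\sum_{i'\le i}G_{i'}(\xi_{i'})<r$. The digit $0$ always qualifies. The resulting column $x$ has $\sigma(x)<r$. If $x$ is not the last column, then $x+1=\xi_1\cdots\xi_{i-1}(\xi_i+1)0\cdots0$ for some $i$. The digit $\xi_i+1$ was rejected, so $\sigma(x+1)\ge r$.

Let $x^*$ be the correct answer, and consider the total of $M[\cdot,p]$ over the columns strictly between $x$ and $x^*$. By~\eqref{eq:err}, it is
\begin{align*}
\Sum(p,x)-\Sum(p,x^*+1)&<(r+\Delta)-r &&\text{if }x^*<x,\\
\Sum(p,x^*)-\Sum(p,x+1)&<r-(r-\Delta) &&\text{if }x^*>x.
\end{align*}
So fewer than $\Delta$ columns with $M[\cdot,p]>0$ lie between them.

To cover this distance, we keep for every $p$ the columns with $M[\cdot,p]>0$ in a van Emde Boas tree~\cite{vEB}. We also divide them into a linked list of groups, each of $\Delta$ to $3\Delta$ consecutive non-zero columns (a sole group may be smaller). A group is a balanced tree with subtree sums of $M[\cdot,p]$, and an array maps each column to its tree node. All this takes $2^{O(a)}$ words. An $\Add$ changes these structures for $O(a)$ prefixes. Each change takes $O(\log a+\log\Delta)=O(\llog n)$ time, including any splitting or joining of groups.

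Let $x'$ be the first non-zero column at or after $x$, or the last non-zero column if there is none. Then $x^*$ lies in the group of $x'$ or in an adjacent group. We compute $\Sum(p,x')$ exactly by Lemma~\ref{lem:counter}. The subtree sums of the three groups then locate $x^*$ in $O(\llog n)$ time. Since $a\le\lambda$, the bounds on $Q_a$ and $U_a$ follow.
\end{proof}

\subsection{Adaptive counting tables}\label{sec:adaptive}

A buffered table pays for all $a$ prefixes of a symbol, even if few of them are branching nodes. The next construction avoids this, at the price of slower partial queries.

\begin{theorem}\label{thm:adaptive}
For each width $a$ there is a table with $2^{O(a)}$ words, $Q_a=O(a)$ and $U_a=O(a\lambda^{\eps/2})$. Moreover, $\Add(x,y,\pm1)$ takes $O(a(h+1))$ amortized time, where $h$ counts the internal nodes above $y$ in the Patricia trie of $y$ and the symbols present in $M$. The construction is charged $2^{O(a)}$ time.
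\end{theorem}
\begin{proof}
The table has two modes. The \emph{buffered} mode is Theorem~\ref{thm:table} with a small enough $b=\Theta(\llog n)$. Its updates cost $O(\tau)$, where $\tau=a\lambda^{\eps/2}$. Its queries cost $O(a)$ because $a\ge\log\lambda$.

The \emph{direct} mode keeps the Patricia trie of the symbols present. Each node $v$ has a complete binary tree over the columns, with subtree sums of $M[\cdot,v]$. A query finds the highest node that starts with $p$ and descends its tree, in $O(a)$ time. The trees are updated by path copying~\cite{DSST}, so they can be shared. A new internal node starts with the tree of the old node below it, and a new leaf starts with the all-zero tree. Hence $\Add$ takes $O(a(h+1))$ time.

Let $P=2^{O(a)}$ be at least $a^2$ and at least the time to build either mode from $M$. We divide the updates into phases of $P$. A phase begins in direct mode. If its work in that mode exceeds $P\tau$, it switches to buffered mode until it ends. At the end of the phase we free both modes and rebuild the direct one.

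A phase costs $O(P\tau)$ time. This bounds the space by $2^{O(a)}$ words. It also gives the first amortized bound, with the last, incomplete phase charged to the construction. For the second bound, we check that every phase costs at most a constant times its work in direct mode. A phase that switches has done at least $P\tau$ such work. A phase that ends without switching has done at least $P$, which pays for the rebuilding. An incomplete phase that has not switched does no other work.
\end{proof}

\section{A Lower Bound for Prefix Queries}\label{sec:lower}

In this section we work in the cell-probe model, with addresses and memory words of $w=O(\log n)$ bits. Only memory accesses, called probes, are charged. In particular, reading the arguments of an operation is free. The structure may be randomized, but it must always answer correctly.

\begin{theorem}\label{thm:lower}
Let $1\le\ell\le\frac14\log n$ and $1\le t_q\le t_u$. Suppose that a structure maintains an initially empty sequence of at most $n$ strings of $\ell$ bits. Suppose also that it executes any $N_u$ updates and $N_q$ $\RankPrefix$ queries with at most $N_ut_u+N_qt_q$ expected probes. Then
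\[
t_q=\Omega\!\left(\frac{\log n}{\log(2+t_u/\ell)}\right).
\]
\end{theorem}
\begin{proof}
Round $n$ down to a power of two. Let $\theta$ be the smallest power of two that is at least $\Gamma(2+t_u/\ell)^2$, for a large constant $\Gamma$. If $\theta>n^{1/8}$, the claim follows from $t_q\ge1$. So assume $\theta\le n^{1/8}$.

\emph{The operations.}
First insert $n$ copies of $0^\ell$, and number their \emph{slots} $0,\dots,n-1$. Then perform rounds $t=0,\dots,n-1$. Round $t$ takes the slot whose binary representation is the reversal of that of $t$. By one deletion and one insertion, it replaces the string there with a uniform $Y_t\in\{0,1\}^\ell$. It then asks $k=\lceil t_u/t_q\rceil$ independent \emph{random queries} $\RankPrefix(x1,i)$. Here $d$ is uniform in $[0,\ell)$, $x$ is uniform in $\{0,1\}^d$, and $i$ is uniform in $[0,n)$. The expected total number of probes is at most $3nt_u+nkt_q\le5nt_u$.

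\emph{Choosing two intervals.}
Let $g$ range over the powers of $\theta$ in $[\sqrt n,n/\theta]$. There are $D\ge\log n/(4\log\theta)$ of them. For each $g$, consider every interval of rounds $J=[jg,(j+1)g)$ with $j\bmod\theta\ge\theta/2$. Pair it with the interval $I$ of the $m=\theta g/2$ preceding rounds. A probe is \emph{crossing} for $(I,J)$ if it occurs during $J$ and the word probed was last written during $I$.

For such a probe, the write and the probe lie in the same aligned interval of length $\theta g$, but in different aligned intervals of length $g$. This determines $g$ and then $J$. So each probe is crossing for at most one pair. The intervals $J$ have total length $nD/2$. We can therefore fix a pair whose number $N$ of crossing probes satisfies
\begin{equation}\label{eq:cross}
\mathbb{E}N\le10\,g\,t_u/D.
\end{equation}
One of the $kg$ queries of $J$, call it $q^*$, makes a crossing probe with probability at most $10t_u/(kD)\le10t_q/D$. Suppose for contradiction that $t_q\le D/250$. Then this probability is at most $1/25$.

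\emph{A short message that answers most queries.}
Let $Y=(Y_t)_{t\in I}$. Let $Z$ consist of all other random choices, including the coins of the structure, except for the arguments of $q^*$. Let the message $C$ list the addresses and contents of the crossing probes made before $q^*$. Its Shannon entropy satisfies
\begin{equation}\label{eq:upper}
H(C)\le(2w+1)\,\mathbb{E}N+1.
\end{equation}
From $Z$ we know the memory just before $I$. Given $C$ as well, we can replay $J$ up to $q^*$. We take each word from the writes already replayed if possible, otherwise from $C$, and otherwise from the memory before $I$.

We then run \emph{every} possible query in place of $q^*$ by the same rule, assigning an arbitrary answer if the run fails to terminate properly. The result is correct whenever the true execution makes no crossing probe. Each slot is replaced in only one round, so $Z$ determines the contribution of the slots not replaced during $I$. We subtract it. This yields a function $F$, determined by $(Z,C)$, which estimates
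\[
R(p,i)=|\{t\in I:\ p\preceq Y_t\text{ and the slot of round $t$ is less than }i\}|.
\]
For a random query $q$ independent of $(Y,Z)$, we have $\Pr[F(q)\ne R(q)]\le1/25$.

\emph{Most answers carry much information.}
For $o\in[0,n)$, let $\mathcal{Q}_o$ be the set of queries $(x1,i)$ with $|x|=d<\ell$ and $i\equiv o\pmod{2^{d+1}n/m}$. It has $m/2$ queries for each $d$, so $|\mathcal{Q}_o|=m\ell/2$. For uniform $o$, a uniform member of $\mathcal{Q}_o$ is a random query. Hence we can fix $\mathcal{Q}=\mathcal{Q}_o$ on which the average error probability is at most $1/25$. Let $\pi$ be the vector of the parities of $R$ on $\mathcal{Q}$, ordered by $d$, then $x$, then $i$.

Consider a query $(x1,i)\in\mathcal{Q}$ that is not the first one for its $x$, and let $(x1,i')$ be the previous one. The rounds of $I$ cover all residues modulo $m$. By bit reversal, each aligned segment of $n/m$ slots therefore contains exactly one slot of $I$. So $[i',i)$ contains at least $2^{d+1}-1\ge2^d$ slots of $I$.

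Call $t\in I$ \emph{free} if its slot is in $[i',i)$ and $x\preceq Y_t$. Condition on the first $d$ bits of every $Y_t$, and on bit $d+1$ of every $Y_t$ that is not free. This determines all earlier entries of $\pi$. With probability at least $1-(1-2^{-d})^{2^d}\ge1-1/e$ some $t$ is free, and then the current entry is uniform. Fewer than $2^\ell=o(m)$ queries are first for their $x$. The chain rule thus gives $H(\pi)\ge|\mathcal{Q}|/2$ for large $n$.

The binary entropy of $1/25$ is less than $1/4$. Applying Fano's inequality to each entry and using concavity, we get $H(\pi\mid Z,C)\le|\mathcal{Q}|/4$. Since $\pi$ is a function of $Y$, it is independent of $Z$. Hence
\[
H(C)\ge H(\pi\mid Z)-H(\pi\mid Z,C)\ge|\mathcal{Q}|/4=\theta g\ell/16.
\]
On the other hand, \eqref{eq:cross} and~\eqref{eq:upper} give $H(C)=O(g\,t_u\log\theta)$. Together these imply $\theta/\log\theta=O(t_u/\ell)$, which is false when $\Gamma$ is large enough. We conclude that $t_q>D/250=\Omega(\log n/\log\theta)$.
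\end{proof}

For $\ell=1$ and polylogarithmic $t_u$, this is the $\Omega(\log n/\llog n)$ bound of Fredman and Saks~\cite{FS}. Longer strings give more.

\begin{corollary}
Consider any structure that supports $\Insert$, $\Delete$ and $\RankPrefix$.
\begin{enumerate}[(i)]
\item On strings of $\lfloor\frac14\log n\rfloor$ bits, some operation needs $\Omega(\log n)$ amortized probes.
\item If all operations take $O(|s|+t)$ amortized time, then $t=\Omega(\log n)$.
\item If queries take $O(|s|+\log n/\llog n)$ time, then updates need $\log^{1+\Omega(1)}n$ amortized time, even on strings shorter than $\log n$.
\end{enumerate}
\end{corollary}
\begin{proof}
If both $t_u$ and $t_q$ are $O(\ell)$, then the theorem, applied with their maximum for both, shows that this maximum is $\Omega(\log n)$. This gives (i). For $1\le t\le\log n$ it gives (ii), by taking $\ell=\lfloor\min(t,\frac14\log n)\rfloor$. For (iii), take $\ell=\lfloor\log n/\llog n\rfloor$, so that $t_q=O(\ell)$. The theorem gives $\log(2+\max(t_u,t_q)/\ell)=\Omega(\llog n)$, and hence $t_u\ge\ell\log^{\Omega(1)}n$.
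\end{proof}

\section{Conclusion and Future Work}

Prefix queries on a dynamic compressed sequence of strings can be answered as fast as exact ones, whatever the height of the trie. The price is a factor $\log^\eps n$ in the update time, and some positive power of $\log n$ is unavoidable.

When queries and updates count equally, a gap of $(\llog n)^2$ remains between Theorem~\ref{thm:main}(b) and the lower bound. We do not know whether $O(|s|+\log n)$ time is possible for all operations. It would also be useful to make the update bounds worst-case, and to reduce the redundancy $\eps|S|H_0(S)+O(|\Sset|\log n)$ to a lower-order term.

\appendix
\section{Bitvectors with few runs}\label{app:bv}

We divide the bitvector into chunks of a few words each, as in~\cite{MaN}, and choose one of two codes for each chunk.

\begin{proof}[Proof of Lemma~\ref{lem:bv}]
Let $f$ be a large constant, and let $g>6f$ be a constant that is large compared with $f$.

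\emph{Chunks.}
Suppose that a bit string $\gamma$ has length $m$ and that its rarer bit occurs $\mu\ge1$ times. Then
\[
\mu\le\mu\log(m/\mu)\le\HH(\gamma)\le\mu\log(m/\mu)+\mu\log e.
\]
So the integer $\eta(\gamma)=\mu\lceil\log(m/\mu)\rceil$ satisfies $\eta/2\le\HH\le3\eta$. Put $\eta=0$ for constant strings.

We maintain two invariants. Every chunk has $\HH\le3f\lambda$, and the concatenation of any two adjacent chunks has $\HH>f\lambda/2$. Grouping the chunks in disjoint adjacent pairs and using Lemma~\ref{lem:entropy}(i), we see that there are at most $1+4\HH(\beta)/(f\lambda)$ chunks. Each pair also contains a run boundary, so there are only $\lambda^{O(1)}$ chunks. Lemma~\ref{lem:psum} therefore handles their lengths and their counts of zeros and ones in constant time. This reduces every query to a query on one chunk.

An update splits a chunk at the given position, and inserts or removes a one-bit chunk. By Lemma~\ref{lem:entropy}(i), $\HH$ does not increase when we pass to a substring, so the first invariant survives. We then test each of the $O(1)$ boundaries that touch the new pieces. We merge the two chunks at a boundary if their concatenation has $\eta\le f\lambda$. A boundary that remains satisfies the second invariant, and it continues to do so if its chunks grow.

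To build the structure, we append the runs one at a time as chunks and test each new boundary. To list the runs, we find the end of each by one $\Rank$ and one $\Select$.

\emph{Codes.}
A chunk is \emph{short} if $m\le g\lambda$. We cut it into $O(1)$ pieces of at most $\kappa\lambda$ bits. Each piece is stored as its number of ones and its index among the pieces with that number~\cite{RRR}. This takes $\HH(\gamma)+o(\lambda)$ bits.

A \emph{long} chunk has $\mu\le3f\lambda$, so it is constant or has $m/\mu\ge g/(3f)$. We store the distances between consecutive rare bits in Elias $\delta$ codes~\cite{Elias}. By concavity, these take at most
\[
\mu\big(\log(m/\mu)+2\log(1+\log(m/\mu))+1\big)\le(1+\eps/2)\HH(\gamma)
\]
bits when $g/f$ is large enough. Headers, pointers, rounding to words and partial sums add $O(\lambda)$ bits per chunk, with a constant independent of $f$ and $g$. For large $f$, their total is at most $(\eps/2)\HH(\beta)+O(\lambda)$. This proves the space bound.

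\emph{Operations on a chunk.}
Each code has $O(\lambda)$ bits. A short chunk is converted to and from plain bits by $O(1)$ lookups. A long chunk is scanned $\kappa\lambda$ bits at a time. One lookup handles all the complete $\delta$ codes in such a stretch, and a longer $\delta$ code is decoded on its own in constant time. Queries on a chunk thus take constant time. The same scans convert between $O(\lambda)$ plain bits and the $\delta$ codes for either bit value.

When a long chunk is split, or is formed by a merge, every long part has the same rare bit as the whole, because $g>6f$. So splitting and merging only convert short parts, copy $O(\lambda)$ bits of code, and re-encode the distance at the boundary. They too take constant time.
\end{proof}

\end{document}
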